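# Stability of the shifted resonance in nonlinear double-barrier structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the shifted transmission resonance of a double-barrier structure with a local cubic nonlinearity can be sustained in time. For thick barriers at zero bias, we obtain the lowest resonance for shifts comparable to the barrier height and prove a stability criterion for the time-dependent equation. With repulsion, the perfectly transmitting state is asymptotically stable, and in an explicit energy range it coexists with a stable reflecting state. With attraction, it becomes unstable once the shift exceeds $\kappa_0/b$, where $\kappa_0$ is the decay constant in the barriers and $b$ is their thickness. In particular, the second, low-energy peak produced by an attractive coupling is unstable.

---

A double-barrier structure (DBS) becomes transparent when the incident energy matches a quasi-bound level of its well [1]. Since resonant tunneling stores charge in the well, interactions move the level on which the process depends. Mean-field models of this feedback predict oscillations [2] and hysteresis [3]. Diez, Sánchez and Domínguez-Adame [4] described it by a local cubic term in the effective-mass equation. They found numerically that repulsion raises the resonance, while attraction lowers it and may double it. Their calculation was stationary, and they left bistability to a dynamical study.

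The same equation has since been studied extensively for Bose–Einstein condensates. Rapedius and Korsch [5] derived an approximate nonlinear Lorentzian for the stationary line shape. Paul, Richter and Schlagheck [6] populated the fifth excited resonance in a simulation and saw it decay. Citing Azbel' [7], they regarded resonant states as dynamically unstable in the presence of interactions. One-mode equations with a width fixed by the incident energy [8,9] suggest the opposite. They have the form of a driven Kerr oscillator, whose mean-field states are stable, for either sign of the coupling, whenever the output increases with the input [10]. Recent stability results are numerical [11] or concern undriven bound states [12]. We know of no proof that decides the question for the driven DBS.

In this letter we decide it for the lowest resonance of a DBS with thick barriers. The shift may be of the order of the barrier height, and thus exponentially larger than the linewidth. We prove that the slope rule is correct for repulsion and that it fails for attraction beyond a sharp threshold.

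We take the model of Ref. [4] at zero bias, with $\hbar=2m^*=1$. The structure occupies $I=(-\ell,\ell)$, where $\ell=a+b$. The potential $V$ equals $V_0$ in the barriers $a<|z|<\ell$ and vanishes elsewhere. The contacts are linear, so that

$$i\Psi_t=-\Psi_{zz}+\left[V+g\,1_I|\Psi|^2\right]\Psi .\tag{1}$$

A scattering state is a solution $e^{-iEt}\psi(z)$ with $E=k^2$ and

$$\psi=\begin{cases}Ae^{ik(z+\ell)}+A_re^{-ik(z+\ell)},&z\le-\ell,\\ A_te^{ik(z-\ell)},&z\ge\ell .\end{cases}$$

Its transmission coefficient is $\tau=|A_t/A|^2$, and the coupling used in Ref. [4] is $\alpha=gk|A_t|^2/V_0$. At fixed $g$ and $E$ the output determines the state, which defines the slope $S=d|A|^2/d|A_t|^2$. When $\tau=1$ we have $S=1$, because $|A|^2-|A_t|^2=|A_r|^2$ is then at a minimum.

Now put $\Psi=e^{-iEt}(\psi+w)$. Linearizing, with $w=ue^{-i\omega t}+\bar ve^{i\bar\omega t}$, gives on $I$

$$\begin{aligned}-u''+(V-E+2g|\psi|^2)u+g\psi^2v&=\omega u,\\ -v''+(V-E+2g|\psi|^2)v+g\bar\psi^2u&=-\omega v.\end{aligned}\tag{2}$$

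The conditions at $\pm\ell$ are $\partial_nu=ik_+u$ and $\partial_nv=-ik_-v$. Here $\partial_n$ is the outward derivative, and $k_\pm=\sqrt{E\pm\omega}$ are principal roots, continued to the real axis from $\operatorname{Im}\omega>0$. A nonzero solution $W=(u,v)$ is called a mode. The problem has the symmetry $(u,v,\omega)\to(\bar v,\bar u,-\bar\omega)$. Integration by parts shows that every mode satisfies

$$Q-\omega N-ik_+B_u+ik_-B_v=0,\tag{3}$$

where $N=\int_I(|u|^2-|v|^2)$, $B_u=|u(\ell)|^2+|u(-\ell)|^2$, $B_v$ is defined likewise, and

$$Q=\int_I\left[|W'|^2+(V-E+2g|\psi|^2)|W|^2+2g\operatorname{Re}(\psi^2v\bar u)\right].$$

We call $\psi$ *unstable* if it has a mode with $\operatorname{Im}\omega>0$. We call it *stable* if, under the full equation (1), every $w(0)$ that is small in $H^1(\mathbb R)$ gives $\|w(t)\|_{H^1}\le C\|w(0)\|_{H^1}$ and $\sup_I|w(t)|\to0$ as $t\to\infty$.

We begin with the closed well, $b=\infty$, whose potential we denote by $V_\infty$. We seek an even, decreasing, decaying solution of

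$$-\varphi''+V_\infty\varphi+s\varphi^3=\mu\varphi,\qquad\varphi(0)=1.$$

Matching the first integrals at $z=a$ gives $\varphi_a^2\equiv\varphi(a)^2=(\mu-s/2)/V_0$ and

$$a=\int_{\varphi_a}^1\frac{dx}{\sqrt{(1-x^2)\,[\mu-s(1+x^2)/2]}} .\tag{4}$$

For $0<\mu<V_0$, the integral increases from $0$ to $\infty$ as $s$ runs from $2(\mu-V_0)$ to $\mu$, and it decreases with $\mu$. Hence (4) defines a smooth function $\mu(s)$ with $\mu'>0$ and range $(0,V_0)$. Its value $E_0=\mu(0)$ is the linear ground level. We put $\kappa=\sqrt{V_0-\mu}$ and $\kappa_0=\sqrt{V_0-E_0}$. Integration in the barrier gives

$$\varphi\sim c\,e^{-\kappa(z-a)},\qquad c(s)=\frac{2\varphi_a}{1+\sqrt{1+s\varphi_a^2/2\kappa^2}} .$$

Let $L_-=-\partial_z^2+V_\infty-\mu+s\varphi^2$ and $L_+=L_-+2s\varphi^2$. Both operators are strictly positive on $z>0$ with a Dirichlet condition at $0$. For $L_-$ this holds because $\varphi$ is its ground state on the whole line. For $L_+$, the essential spectrum starts at $\kappa^2$. Pairing a positive Dirichlet ground state with the identity $L_+(-\varphi')=V_0\varphi_a\delta(z-a)$ shows that its eigenvalue is positive.

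There are therefore unique decaying solutions on $z>0$ of

$$L_+h=0,\quad h(0)=1,\qquad\qquad L_+\eta=\varphi,\quad\eta(0)=0,$$

and both are positive. Their tails are $c_he^{-\kappa(z-a)}$ and $[c_\eta+c(z-a)/2\kappa]e^{-\kappa(z-a)}$. We define the positive numbers $M=2\int_0^\infty h\varphi=2\eta'(0)$ and $R=2\int_0^\infty\eta\varphi$. Differentiating the equation for $\varphi$ in $s$ gives $\varphi+2s\partial_s\varphi=h+2s\mu'\eta$. Comparing derivatives at $0$ and tails, we find

$$h'(0)=-s\mu'M,\qquad c+2sc'=c_h+2s\mu'c_\eta .\tag{5}$$

We now open the well. Rescaling $\psi$ and $g$ leaves $\alpha$, $\tau$ and $S$ unchanged, so we take $\psi(0)=1$ and $g=s$. From here on $s$ lies in a fixed compact interval around $0$ within the domain of $\mu$, and $\varepsilon=e^{-\kappa b}$. Constants do not depend on $s$ or $b$ unless we say so.

Put $\psi'(0)=\varepsilon^2\zeta$ and $E=\mu+\varepsilon^2\xi$, with $\zeta$ and $\xi$ bounded. Let $n_\pm$ be the odd solutions of $L_\pm n_\pm=0$ with $n_\pm'(0)=1$. Let $n_0$ be the even function equal to $\eta-Mn_+/2$ on $z>0$. Variation of constants gives

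$$\psi=\varphi+\varepsilon^2(\operatorname{Re}\zeta\,n_++i\operatorname{Im}\zeta\,n_-+\xi n_0)+O(b\varepsilon^4e^{\kappa|z|}).\tag{6}$$

Indeed, the Volterra kernel is $O(e^{\kappa|z-z'|})$. As long as $\psi-\varphi=O(\varepsilon^2e^{\kappa|z|})$, the omitted terms of the equation are $O(\varepsilon^2)|\psi-\varphi|$. The same remainder bound holds after differentiation in $z$, $\zeta$ or $\xi$. In particular, on $I$,

$$|\psi|\le Ce^{-\kappa|z|},\qquad|\psi^2-\varphi^2|+\big||\psi|^2-\varphi^2\big|\le C\varepsilon^2 .\tag{7}$$

The Wronskians of $n_+$ with $h$ and of $n_-$ with $\varphi$ fix the growth of $n_\pm$. At $z=\pm\ell$ we obtain $\psi=\varepsilon(c+Z_\pm)$ and $\partial_n\psi=\varepsilon\kappa(Z_\pm-c)$, up to $O(b\varepsilon^3)$, where

$$Z_\pm=\frac{\pm\operatorname{Re}\zeta-M\xi/2}{2\kappa c_h}\pm\frac{i\operatorname{Im}\zeta}{2\kappa c}.$$

The outgoing condition at $\ell$ reads $Z_+=Z_0+O(b\varepsilon^2)$, with $Z_0=c(\kappa+ik)/(\kappa-ik)$. We prescribe $\operatorname{Re}\zeta=2\kappa c_h\,y\operatorname{Im}Z_0$, with $y$ in a fixed bounded interval around $0$. The contraction principle then determines $\xi$ and $\operatorname{Im}\zeta$ as continuous functions of $s$ and $y$. We call the resulting solutions the *resonant states*.

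For these states $Z_--Z_0=-2(y+i)\operatorname{Im}Z_0+O(b\varepsilon^2)$. Using $\partial_n\psi-ik\psi=-2ikA$ at $-\ell$, we get

$$E=\mu(s)+O(\varepsilon^2),\qquad\tau=\frac1{1+y^2}+O(b\varepsilon^2),\qquad V_0\alpha=\mathcal J(s)\left[1+O(b\varepsilon^2)\right],\tag{8}$$

$$\mathcal J(s)=s\,c(s)^2f(\mu(s)),\qquad f(e)=\frac{4\sqrt e\,(V_0-e)}{V_0}\,e^{-2b\sqrt{V_0-e}} .\tag{9}$$

For $y=0$ the initial data imply $\psi(-z)=\overline{\psi(z)}$, so that $\tau=1$ exactly. We call this state the *peak*. Equations (4), (8) and (9) give its position as a function of the coupling, and make the profile of Ref. [5] rigorous in this limit.

Our main result consists of three statements. Fix $0<\theta<1$. For all sufficiently large $b$:

**(A)** A resonant state with $E\ge E_0-(1-\theta)\kappa_0/b$ is stable if $S>0$ and unstable if $S<0$. In particular, every repulsive peak is stable.

**(B)** Every resonant state with $E\le E_0-(1+\theta)\kappa_0/b$ is unstable, whatever its slope.

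**(C)** Let $E$ be fixed in advance, different from the levels of the closed linear well, with $E_0<E<V_0-(V_0-E_0)/16$. The values of $g$ and $A$ that give the peak at $E$ also give a scattering state with $\tau=O(\varepsilon^4)$. Both states are stable.

To prove them we examine first the modes of low frequency and then all the others. Finally we show that the absence of modes with $\operatorname{Im}\omega\ge0$ implies stability.

Consider (2) on one half of $I$, with $W(0)=0$. By (7) and the Dirichlet positivity of $L_\pm$, we have $Q\ge C^{-1}\|W\|_{H^1}^2$ for large $b$. The free end does not spoil this, because a partition of unity on the scale $\ell$ isolates it in a region where the potential is $\kappa^2+o(1)$. The real part of the form (3) is therefore coercive for $\omega$ in a fixed disk about $0$, and also for $\omega=i\lambda$ with $\lambda\ge0$.

For these frequencies, each $p\in\mathbb C^2$ determines a unique solution on each half of $I$ that has $W(0)=p$ and satisfies the condition at the outer end. We define

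$$m(\omega)p=W'(0^-)-W'(0^+),\qquad D(\lambda)=\det m(i\lambda).$$

This is an Evans function [13]. It is analytic, real for real $\lambda$, and its zeros are the modes. It behaves as $4\lambda$ when $\lambda\to+\infty$. The closed well has corresponding functions $m_\infty$ and $D_\infty$ with the same properties.

We claim that $D(0)$ has the sign of $S$. At $\omega=0$ we may set $v=\bar u$ and regard $m$ as a real-linear map of $\mathbb C$. In polar coordinates, the map $\delta A_t\mapsto\delta A$ has determinant $S$. It factors as $-T_2mT_1$. Here $T_1$ sends $\delta A_t$ to $u(0)$, while $T_2$ sends $u'(0)$ to the incoming amplitude, for a solution on the left half with $u(0)=0$. Coercivity makes both maps invertible. It persists when the differential operator is deformed linearly to $-\partial_z^2+1$, and at that end both maps are complex-linear. Their determinants are therefore positive, which proves the claim.

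Next we compare $m$ with $m_\infty$ for $|\omega|\le1/b$. Put $\kappa_\pm^2=V_0-E\mp\omega$. On $(0,\ell)$ the operator is $-\partial_z^2+\operatorname{diag}(\kappa_+^2,\kappa_-^2)+U$, with $U=O(e^{-2\kappa z})$. The Green function $G_0$ without $U$ is $O(e^{-\kappa|z-z'|})$, and the full Green function $G$ is bounded by coercivity. The identity $G=G_0-G_0UG_0+G_0UGUG_0$ then gives $G=O(e^{-\kappa|z-z'|})$.

The same argument shows that the closed-well solution $W_\infty$ with datum $p$, $|p|=1$, is $O(e^{-\kappa z})$ on $(0,\ell)$. By (7), the difference $W-W_\infty$ has a source $O(\varepsilon^2e^{-\kappa z})$ and a boundary source $O(\varepsilon)$. Thus

$$W-W_\infty=O(\varepsilon^2e^{\kappa z}),\qquad m-m_\infty=O(\varepsilon^2).\tag{10}$$

Let $c_u$ and $c_v$ be the tail amplitudes of $W_\infty$, defined as $c$ was. In the barrier, the quantity $\frac12e^{\kappa_+(z-a)}(u-u'/\kappa_+)$ has derivative $O(e^{-2\kappa z})$. Evaluating it at $\ell/2$ by means of (10), we find that it equals $c_u+O(\varepsilon)$ at $\ell$. Hence

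$$u(\ell)=\frac{2\kappa_+e^{-\kappa_+b}}{\kappa_+-ik_+}\left[c_u+O(\varepsilon)\right].$$

There are analogous formulas for $v$ and for the left end.

For real $\omega$, write $m=m_H-i\Gamma$ with $m_H$ and $\Gamma$ Hermitian. Since $\langle p,mp\rangle$ equals the left side of (3),

$$\langle p,\Gamma p\rangle=k_+B_u-k_-B_v=2f(\mu+\omega)|c_u|^2-2f(\mu-\omega)|c_v|^2+O(\varepsilon^3).\tag{11}$$

Moreover $\operatorname{Im}\det m=-\operatorname{tr}(\operatorname{adj}m_H\,\Gamma)$. The matrices $m_H$ and $\Gamma$ continue analytically to $|\omega|\le1/b$ with the same error bounds. Cauchy's estimate therefore allows us to differentiate at $0$, at the cost of a factor $b$.

We evaluate these matrices in the basis $e_\pm=(1,\pm1)/\sqrt2$. The closed-well solutions with these data are $he_++O(\omega)$ and $\varphi e_-+\omega\eta e_++O(\omega^2)$. The matrix $m_\infty$ is symmetric. The symmetry $(u,v,\omega)\to(v,u,-\omega)$ makes its diagonal entries even in $\omega$ and the others odd. Using (5) and $\partial_\omega\langle p,m_\infty p\rangle=-2\int_0^\infty(|u|^2-|v|^2)$, we obtain the leading terms

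$$m_\infty\simeq\begin{pmatrix}2s\mu'M&-M\omega\\-M\omega&-R\omega^2\end{pmatrix},\qquad D_\infty=M(M+2s\mu'R)\lambda^2+O(\lambda^4).\tag{12}$$

For the main part of (11), the same solutions give

$$\Gamma_{+-}=2fcc_h+O(\omega),\qquad\Gamma_{--}=2\omega(f'c^2+2fcc_\eta)+O(\omega^2).$$

The coefficient of $\omega$ in $\operatorname{tr}(\operatorname{adj}m_\infty\Gamma)$ is thus $4M[s\mu'f'c^2+fc(c_h+2s\mu'c_\eta)]$. By (5), this equals $4M\mathcal J'(s)$. We have shown that

$$D(0)=O(\varepsilon^2),\qquad D'(0)=4M\mathcal J'(s)+O(b\varepsilon^3).\tag{13}$$

Differentiation of (9) gives

$$\mathcal J'=fc^2\sigma,\qquad\sigma=1+\frac{b\,s\mu'}{\kappa}+O(s),\tag{14}$$

and $fc^2$ is of exact order $\varepsilon^2$. Since $\mu-E_0=s\mu'+O(s^2)$, for large $b$ we have $\sigma\ge\theta/2$ in case (A) and $\sigma\le-\theta/2$ in case (B).

It suffices to prove (A) and (B) along sequences with $b\to\infty$ and $s\to s_*$. The functions $D$ are uniformly bounded on a fixed disk, and their Taylor coefficients converge by (10). They therefore converge uniformly to $D_\infty$ on a smaller disk. The limit is even and not identically zero, and we shrink the disk until $0$ is its only zero there, of order $2n$. Then $D=P\tilde D$, where $P\to\lambda^{2n}$ is a real monic polynomial and $\tilde D$ converges to an even function without zeros. In particular $\tilde D'(0)\to0$, and (13) gives

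$$P'(0)\tilde D(0)=4Mfc^2\sigma+o(\varepsilon^2).\tag{15}$$

Consider case (B). If the limit of $\tilde D(0)$ is positive, then $P'(0)<0$. A real monic polynomial with all its zeros in $\operatorname{Re}\lambda\le0$ has nonnegative coefficients, so $P$ has a zero with $\operatorname{Re}\lambda>0$. If the limit is negative, $D$ is negative at some small $\lambda>0$ and positive at infinity, so it has a positive zero. This proves (B). The last argument also proves instability whenever $S<0$.

In case (A) we have $s_*\ge0$, so (12) gives $n=1$ and $\tilde D(0)>0$. Thus $P=\lambda^2+p_1\lambda+p_0$, where $p_1>0$ by (15) and $p_0$ has the sign of $S$. If $S>0$, both zeros lie in $\operatorname{Re}\lambda<0$.

We must still exclude, in case (A), modes with $\operatorname{Im}\omega\ge0$ outside the disk. Suppose that there is a sequence of them. By symmetry we may take $\operatorname{Re}\omega\ge0$.

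The frequencies are bounded. For large $|\omega|$, each of the four steps of $V$ reflects with amplitude $O(1/|\omega|)$, and propagation between them does not amplify. Summing the reflections shows that the linear Green functions at the energies $E\pm\omega$ are $O(|\omega|^{-1/2})$, uniformly in $b$. Since $\int_I|\psi|^2\le C$, Eq. (2) would give $\sup|W|\le C|\omega|^{-1/2}\sup|W|$.

We may therefore assume $\omega\to\omega_*\ne0$, and we normalize $\|W\|_{L^2(I)}=1$. The real and imaginary parts of (3) give

$$Q\le N\operatorname{Re}\omega,\qquad N\operatorname{Im}\omega+B_u\operatorname{Re}k_+=B_v\operatorname{Re}k_- .\tag{16}$$

The first relation bounds $W$ in $H^1$. A subsequence converges locally uniformly to a solution $W_*\in H^1(\mathbb R)$ of the closed-well system at frequency $\omega_*$.

We claim that $\liminf N>0$. Otherwise $Q\le o(1)$ along a subsequence, and weak lower semicontinuity gives

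$$Q_\infty(W_*)+\kappa^2(1-\|W_*\|^2)\le0 .$$

Here $Q_\infty=\frac12\langle u+v,L_+(u+v)\rangle+\frac12\langle u-v,L_-(u-v)\rangle$, which is nonnegative because $s_*\ge0$. Thus $W_*$ is a nonzero null vector of $Q_\infty$. The equation then gives $\omega_*W_*=0$, a contradiction.

In the barriers, Kato's inequality gives $-|v|''+\kappa^2|v|\le Ce^{-2\kappa|z|}$, while $\partial_n|v|\le0$ at the ends. Comparison with $C_1\cosh\kappa(\ell-|z|)/\cosh\kappa b-C_2e^{-2\kappa|z|}$ yields $|v|\le Ce^{-\kappa|z|}$. Since $\operatorname{Re}k_+\ge k$, the second relation in (16) implies $\operatorname{Im}\omega=O(\varepsilon^2)$ and $B_u=O(\varepsilon^2)$. In particular $\omega_*>0$.

The component $u$ therefore tunnels more easily than $\psi$, and we can fix $\kappa_1$ with $\lim|\operatorname{Re}\kappa_+|<\kappa_1<\lim\kappa$. We integrate the equation for $u$ inward from the ends, where $u$ and $u'$ are $O(\varepsilon)$. Gronwall's inequality gives

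$$|u|\le C\left[\varepsilon e^{\kappa_1(\ell-|z|)}+e^{-3\kappa|z|}\right].$$

The first term tends to zero in $L^2$. No mass escapes in the limit, so $W_*\neq0$, and $u_*=O(e^{-3\kappa|z|})$.

The closed well has no such solution. (Arguments of the following kind are used to exclude embedded eigenvalues of solitons; compare Ref. [15].) The coefficients approach constants exponentially fast. The system therefore has a basis of solutions asymptotic, as $z\to+\infty$, to those of the decoupled limiting system [14]. As $|\operatorname{Re}\kappa_+|<\kappa<\kappa_-$, the decay of $W_*$ leaves only a multiple of the real solution $e^{-\kappa_-z}[(0,1)+o(1)]$. For this solution, $Y_1=(v+u)/\varphi$ and $Y_2=(v-u)/\varphi$ are positive at large $z$ and satisfy

$$(\varphi^2Y_1')'=\varphi^2(2s_*\varphi^2Y_1+\omega_*Y_2),\qquad(\varphi^2Y_2')'=\omega_*\varphi^2Y_1 .$$

The quantities $\varphi^2Y_j'$ vanish at both infinities. Integrating from $+\infty$, we see that both functions increase toward the left as long as both are positive. They are therefore positive everywhere. But the second equation gives $\int\varphi^2Y_1=0$. This contradiction shows that in case (A), with $S>0$, there is no mode with $\operatorname{Im}\omega\ge0$.

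We turn to (C). By (8) and continuity, some $s>0$ places the peak exactly at $E$, and its incident amplitude is $A=O(\varepsilon)$. Let $\psi_L$ and $\psi_R$ be the linear solutions outgoing to the left and to the right, normalized at the corresponding end. They are $O(e^{\kappa(\ell+z)})$ and $O(e^{\kappa(\ell-z)})$. Their Wronskian has modulus at least $C^{-1}e^{2\kappa\ell}$, because $E$ is not a level. The linear Green function $G_E$ is thus $O(e^{-\kappa|z-z'|})$. The equation

$$\psi(z)=-2ikA\,G_E(z,-\ell)-g\int_IG_E(z,z')|\psi|^2\psi\,dz'$$

is then a contraction on a ball $|\psi|\le C\varepsilon e^{-\kappa(z+\ell)}$. Its solution has $\tau=O(\varepsilon^4)$.

For this state, let $\mathcal G_e$ be the outgoing Green function of $-\partial_z^2+V+2g1_I|\psi|^2$ at energy $e$. The potential is nonnegative and not zero. For fixed $b$, $\mathcal G_e$ is therefore analytic in $\operatorname{Im}e>0$, and bounded and continuous on $I\times I$ up to the real axis. A mode satisfies $u=Ku$, where

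$$K(\omega)=\mathcal G_{E+\omega}\,g\psi^2\,\overline{\mathcal G_{E-\bar\omega}}\,g\bar\psi^2 .$$

The hypothesis on $E$ says that $\kappa_0<4\kappa$. Choose $0<\delta<E_0$ with $\kappa_0^2+\delta<16\kappa^2$. Put $\nu(e)=\sqrt{V_0-e}$ for $E_0-\delta\le e\le V_0$, and $\nu(e)=0$ otherwise. With $\rho=\ell-|z|$, we have for all real $e$

$$|\mathcal G_e(z,z')|\le Cb^2e^{\nu(e)(\rho+\rho')} .\tag{17}$$

For $e<E_0-\delta$ this follows from coercivity, since the lowest Neumann eigenvalue on $I$ tends to $E_0$. For larger $e$, let $\psi_{L,R}$ now be the outgoing solutions at energy $e$ for the modified potential, and let $T$ be its transmission amplitude. Their Wronskian has modulus $2\sqrt e/|T|$. By flux conservation, $T\psi_R$ has values $O(1)$ and derivatives $O(\sqrt e)$ at both ends. Integration from the nearer end gives $T\psi_R=O(be^{\nu\rho})$ on $I$, and $\psi_L=O(be^{\nu\rho})$ on its left half. This proves (17) when $\min(z,z')\le0$. The other case follows by exchanging left and right.

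For real $\omega$, (17) bounds the kernel of $K^j$ by $C_b\,q^{2j}$, where $C_b$ is independent of $j$ and $\omega$, and

$$q=Cb^2\sup_\omega\int_I|\psi|^2e^{[\nu(E+\omega)+\nu(E-\omega)]\rho}\,dz .$$

The bracket is at most $2\kappa$ if $|\omega|\le\kappa^2$, and at most $(\kappa_0^2+\delta)^{1/2}<4\kappa$ otherwise. Since $|\psi|^2\le C\varepsilon^2e^{-2\kappa\rho}$, we get $q\to0$ as $b\to\infty$. The maximum principle extends the kernel bound to $\operatorname{Im}\omega\ge0$. Hence $u=K^ju\to0$, and the reflecting state has no mode there either.

It remains to pass from the absence of modes to stability. Now $b$ is fixed, and constants may depend on it. We may take $w(0)\in H^2$, so that the solution is a strong one while it stays bounded. The estimates extend to $H^1$ by approximation.

Add a source in $L^2(I)$ to (2). By the Fredholm alternative and the estimate at large $|\omega|$, the solution operator is uniformly bounded on $L^2(I)$ for $\operatorname{Im}\omega\ge0$, and analytic in the interior. The Laplace transform and the Paley–Wiener theorem then show that the linearized evolution with zero initial data maps sources in $L^2([0,t]\times I)$ boundedly into the same space, uniformly in $t$.

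Let $H=-\partial_z^2+V$. The operator $1_I(H-e)^{-1}1_I$ is uniformly bounded for nonreal $e$. By Kato's smoothing theorem [16], this implies that $e^{-it(H-E)}w(0)$ has norm at most $C\|w(0)\|_2$ in $L^2(\mathbb R_+\times I)$. We subtract this term from $w$ and apply the preceding bound. As long as $\sup|w|\le r\le1$, the norm $X$ of $w$ in $L^2([0,t]\times I)$ satisfies

$$X\le C\|w(0)\|_2+CrX .$$

For small $r$ this gives $X\le C\|w(0)\|_2$. The equation also gives $\frac d{dt}\|w\|_2^2\le C\|w\|_{L^2(I)}^2$, so that $\|w(t)\|_2\le C\|w(0)\|_2$. Finally, the energy

$$\int_{\mathbb R}\left[|w_z|^2+(V-E)|w|^2\right]+g\int_I\left[\tfrac12|\psi+w|^4-\tfrac12|\psi|^4-2|\psi|^2\operatorname{Re}(\bar\psi w)\right]$$

is conserved, and its last integrand is $O(|w|^2)$. Therefore $\|w(t)\|_{H^1}\le C\|w(0)\|_{H^1}$, and for small data the condition $\sup|w|\le r$ is never violated.

The function $\|w\|^2_{L^2(I)}$ is integrable in time. It is also uniformly continuous, because $w$ is bounded in $H^1$ and $w_t$ in $H^{-1}$. It therefore tends to zero, and the $H^1$ bound gives $\sup_I|w|\to0$. This completes the proof of (A) and (C).

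The threshold has a simple meaning. By (13), the slow motion of the stored charge is damped in proportion to $\mathcal J'(s)$, the change of the leakage current with the density in the well. Repulsion raises the level, so extra charge escapes faster. Attraction lowers the level and makes the barriers more opaque, an effect known from the decay of undriven condensates [17]. Beyond a shift $\kappa_0/b$, adding charge reduces the leakage, and fluctuations grow. An equation with a fixed width replaces $\sigma$ by $1$ in (14) and so misses this instability.

The same mechanism doubles the resonance. Fix $s_1<0$. For large $b$, Eqs. (8) and (9) give $|\alpha(-b^{-2})|>|\alpha(s_1)|$ along the curve of peaks, while $\alpha(0)=0$. The coupling $\alpha(s_1)$ thus produces two perfect peaks, one near $\mu(s_1)$ and one within $O(b^{-2})$ of $E_0$. Both belong to the ground level, with different stored charges, so no new level is involved. The peak near $E_0$ is stable by (A), and the low-energy peak is unstable by (B). This suggests that the additional peak computed in Ref. [4], and the feature derived from it in the current–voltage curve, do not correspond to a sustainable steady state.

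We have proved that the lowest resonance of the nonlinear DBS survives repulsive shifts of the order of the barrier height, that the structure is dynamically bistable in the range (C), and that attraction destabilizes the resonance at $E_0-E=[1+o(1)]\kappa_0/b$. The results concern one coherent incident wave at zero bias. We have not made the required thickness explicit, so they do not by themselves cover the 50 Å barriers of Ref. [4]. The instability in (B) is that of the linearized equation, and the motion that follows it remains to be found. Excited resonances, such as the one that decays in Ref. [6], also remain open, since there the form $Q_\infty$ is no longer nonnegative.
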